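\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Tn}{\mathcal{T}^{S^n}}
\newcommand{\Alg}{\mathcal{A}lg}
\newcommand{\Spaces}{\operatorname{Spaces}_*}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Io}{\mathring{I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{nn}[thm]{}

\begin{document}

\title{Delooping by punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Badzioch, Chung and Voronov showed that $n$-fold loop spaces are, up
to weak equivalence, the algebras over the theory of all maps between
finite wedges of $n$-spheres, and that this correspondence is a
Quillen equivalence. We prove their theorem by an elementary induction
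on cells. A generic $n$-fold loop misses a point of any cell of
dimension greater than $n$, and a cell with finitely many punctures
retracts onto cells of smaller dimension. The proof uses no simplicial
resolution, and it does not use the fact that looping commutes with
geometric realization.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of a recognition principle due to
Badzioch, Chung and Voronov \cite{BCV}. Fix $n\geq 0$ and write $P_k$
for the wedge of $k$ copies of $S^n$. Let $\Tn$ be the topological
category with objects $P_0,P_1,\dots$ in which a morphism from $P_k$
to $P_l$ is a pointed map $P_l\to P_k$.

\begin{thm}
\label{MAIN}
A pointed space has the weak homotopy type of an $n$-fold loop space
if and only if it is weakly equivalent to the value at $S^n$ of a
continuous, product preserving functor $\Tn\to\Spaces$.
\end{thm}

We call such functors \emph{algebras}. The functor $\Omega^n$ from
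pointed spaces to algebras has a left adjoint $B$, and the full form
of the theorem says that $(B,\Omega^n)$ is a Quillen equivalence. This
is what we prove (Theorem~\ref{MAIN2}), for every $n$ and with no
connectivity assumption. The point is to show that the unit
$\eta\colon X\to\Omega^nBX$ is a weak equivalence when $X$ is
cofibrant.

The earlier proofs known to us follow a plan that goes back to Beck
\cite{Beck} and May \cite{May72}: resolve $X$ by free algebras, and
then move $\Omega^n$ past the realization of the resolution. In
\cite{BCV} the second step is May's theorem \cite[12.3]{May72}, proved
with quasifibrations. One also needs to know that the resolution is
cofibrant, that several simplicial spaces are proper, and that
realization preserves weak equivalences between them. Sartwell's
version for simplicial sets \cite{Sartwell} uses Reedy cofibrancy and
the Bousfield--Friedlander theorem \cite[B.4]{BF}. In the language of
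$\infty$-categories the same input is the theorem that $\Omega$
preserves sifted colimits of pointed connected spaces; see
\cite[\S5.2.6]{HA}, and \cite[\S3.2]{Yanovski} for an account of the
case $n=1$. That route gives homotopy coherent algebras, and a
rigidification theorem such as \cite{Badzioch} is then needed to
return to strict ones.

Our argument uses none of these results. Attaching an $m$-cell to an
algebra $X$ attaches an $(n+m)$-cell to $BX$. Suppose $m\geq1$. By
general position we may discard the $n$-fold loops that fill the new
cell. The remaining loops are covered by open sets $U_p$, where $U_p$
consists of the loops that miss the point $p$ of the cell. An
intersection of $k+1$ of these sets is the loop space of a complex
with $k+1$ punctures, and the punctures trade the $(n+m)$-cell for $k$
cells of dimension $n+m-1$. The same trade can be made in the algebra,
because magnifying a part of $S^n$ is one of its operations. So $\eta$
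is a weak equivalence over each finite intersection, by induction, and
hence is a weak equivalence.

The last inference is the classical fact that weak equivalences can be
detected on an open cover (Lemma~\ref{LOCAL}). Apart from textbook
topology and the existence of the two model structures named in the
theorem, it is the only result we quote. It concerns arbitrary maps of
spaces and is proved by subdividing cubes. It also underlies the
gluing criterion for quasifibrations \cite{May90}, so it is already
implicit in the original proof.

Several ingredients are borrowed. The reduction to the unit and the
starting point of the induction (Lemma~\ref{BASE}) are as in
\cite{BCV}. Missing a point of a cell and pushing away from it is the
usual proof of cellular approximation \cite[\S4.1]{Hatcher}. Cell
attachments of algebras are a standard tool, see for example
\cite{GKR}, and our last step is Quillen's small object argument
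\cite{Quillen}. The closest precedent in method is Bandklayder's proof
of the Dold--Thom theorem \cite{Bandklayder}, which replaces
quasifibrations by an open cover of a symmetric product, indexed by
unions of disks. We have not seen the cover by punctures, or the
induction it leads to, used elsewhere. The method does depend on the
geometry of the sphere, and we make no claim about the localized
spheres treated in \cite{Sartwell}.

\begin{notation}
\hfill
\begin{itemize}
\item As in \cite{BCV}, spaces are compactly generated with no
separation axiom, and $\Spaces$ is the category of pointed ones.
Taking the product with a space preserves colimits. Hence finite
products preserve quotient maps and commute with sequential colimits.

\item $I^m$ is the closed unit cube and $\Io^m$ its interior; $I^0$ is
a point with empty boundary. We take $S^n=I^n/\partial I^n$. A
\emph{loop} in $Y$ is a point of $\Omega^nY$.

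\item The cells of a cell complex need not be attached in order of
dimension. A compact subset meets only finitely many open cells
\cite[\S10.7]{Hirschhorn}.

\item To show that an inclusion $A\subset Y$ is a weak equivalence, we
show that every map $(I^d,\partial I^d)\to(Y,A)$, $d\geq0$, is
homotopic through maps of pairs to a map into $A$.
\end{itemize}
\end{notation}

\section{The theory of spheres and its algebras}

\begin{df}
Written out, an \emph{algebra} is a space $X$ with continuous maps
\[
\Omega^nP_k\times X^k\to X,\qquad (\theta,x)\mapsto\theta(x)
\qquad (k\geq 0)
\]
such that
\[
\iota_l(x_1,\dots,x_k)=x_l,\qquad
\theta\bigl(\phi_1(x),\dots,\phi_k(x)\bigr)
=\bigl((\phi_1,\dots,\phi_k)\circ\theta\bigr)(x).
\]
Here $\iota_l$ is the inclusion of the $l$-th sphere, and
$(\phi_1,\dots,\phi_k)$ is the map out of $P_k$ that restricts to
$\phi_l$ on that sphere. The operation with $k=0$ is the basepoint. A
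\emph{homomorphism} is a continuous map that commutes with the
operations. We write $\Alg$ for the category of algebras.
\end{df}

If $\theta$ lands in the subwedge $P_\sigma$ indexed by
$\sigma\subset\{1,\dots,k\}$, the two laws show that $\theta(x)$ can
be computed from the subtuple $x_\sigma$ alone. We then write
$\theta(x)=\theta(x_\sigma)$.

\begin{ex}
For a pointed space $Y$, the formula
$\theta(\omega_1,\dots,\omega_k)=(\omega_1,\dots,\omega_k)\circ\theta$
makes $\Omega^nY$ an algebra.
\end{ex}

\begin{nn}
For an algebra $X$, let $BX$ be the quotient of $S^n\wedge X$ by the
relations
\[
s\wedge\theta(x_1,\dots,x_k)\sim s'\wedge x_l
\qquad\text{whenever }\theta(s)=\iota_l(s').
\]
A pointed map $X\to\Omega^nY$ is a homomorphism exactly when its
adjoint respects these relations. Thus $B$ is left adjoint to
$\Omega^n\colon\Spaces\to\Alg$, and so it is the functor called $B_n$
in \cite{BCV}. We denote the unit by $\eta_X\colon X\to\Omega^nBX$, or
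just by $\eta$.

The category $\Alg$ is cocomplete, and its initial object is a point.
The forgetful functor $\Alg\to\Spaces$ has a left adjoint $F$, the
free algebra functor.
\end{nn}

\section{Cells and punctures}

\begin{df}
Let $X$ be an algebra, $J$ a set, and
$\alpha\colon J\times\partial I^m\to X$ a continuous map. The pushout
$X'$ of
\[
X\longleftarrow F\bigl((J\times\partial I^m)_+\bigr)
\longrightarrow F\bigl((J\times I^m)_+\bigr)
\]
is said to be obtained from $X$ by attaching a \emph{layer of
dimension $m$}. It comes with a homomorphism $i\colon X\to X'$ and a
map $e\colon J\times I^m\to X'$. To give a homomorphism $X'\to Z$ is
to give a homomorphism $f\colon X\to Z$ and a continuous extension of
$f\alpha$ over $J\times I^m$.
\end{df}

We keep this notation throughout the section. Taking $Z=\Omega^nY$ in
the universal property shows that $BX'$ is obtained from $BX$ by
attaching one cell $I^n\times I^m$ for each $j\in J$, with
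characteristic maps
\begin{equation}
\label{CHI}
\chi(j,s,y)=\eta\bigl(e(j,y)\bigr)(s).
\end{equation}
We call these the \emph{new cells}.

\begin{lm}
\label{BASE}
If $X$ is a point and $m=0$, then $\eta_{X'}$ is an isomorphism.
\end{lm}

\begin{proof}
Here $BX'=\bigvee_JS^n$ and $\eta(e(j))=\iota_j$, so we must show that
$\Omega^n\bigvee_JS^n$ is free on the loops $\iota_j$. Let
$x=(x_j)_{j\in J}$ be elements of an algebra $Z$. Every loop $\theta$
lies in a finite subwedge $P_\sigma$, and a homomorphism with
$\iota_j\mapsto x_j$ must send it to $\theta(x_\sigma)$. By the
algebra laws this formula is independent of $\sigma$ and commutes with
the operations. It is continuous because a compact family of loops
lies in a single finite subwedge.
\end{proof}

Call the points of $E=X\sqcup(J\times I^m)$ \emph{letters}, and map
them to $X'$ by $i$ and $e$. Evaluation of \emph{words} is the map
\[
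w\colon W=\coprod_{k\geq0}\Omega^nP_k\times E^k\longrightarrow X',
\qquad w(\theta,a)=\theta(a_1,\dots,a_k).
\]
Since $\eta$ is a homomorphism,
\begin{equation}
\label{WORD}
\eta\bigl(w(\theta,a)\bigr)=(\eta a_1,\dots,\eta a_k)\circ\theta .
\end{equation}

\begin{lm}
\label{WORDS}
The map $w$ is a quotient map, in particular a surjection. The map $i$
is a closed embedding with image $\eta^{-1}(\Omega^nBX)$.
\end{lm}

\begin{proof}
Give the image $X''$ of $w$ the quotient topology. The operations of
$X'$ lift to continuous maps $\Omega^nP_k\times W^k\to W$, given by
substituting words into an operation. Products of quotient maps are
quotient maps, so $X''$ is an algebra. The universal property of $X'$
gives a continuous section of the injection $X''\to X'$. Hence
$X''=X'$.

Next let $Z$ be the algebra $X$ with the indiscrete topology. Every
map into $Z$ is continuous, so the identity $X\to Z$ extends over
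$X'$. Hence $i$ is injective.

Call a letter \emph{old} if it lies in the closed subspace
$X\sqcup(J\times\partial I^m)$ of $E$. This subspace maps to $X$ by
$\id$ and $\alpha$. If a letter is not old, then by \eqref{CHI} its
loop sends $S^n\setminus\{\ast\}$ into a new open cell. So if the loop
\eqref{WORD} lies in $BX$, there is a set $\sigma$ such that
\begin{equation}
\label{OLD}
\theta\in\Omega^nP_\sigma
\quad\text{and}\quad a_l\text{ is old for all }l\in\sigma.
\end{equation}
Whenever \eqref{OLD} holds, $w(\theta,a)=i(\theta(a_\sigma))$. This
proves $\eta^{-1}(\Omega^nBX)\subset i(X)$, and the reverse inclusion
is naturality of $\eta$.

Finally, let $C\subset X$ be closed. By the above,
$w(\theta,a)\in i(C)$ if and only if, for some $\sigma$, condition
\eqref{OLD} holds and $\theta(a_\sigma)\in C$. For each $k$ this
describes a finite union of closed sets. So $i(C)$ is closed.
\end{proof}

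From now on we regard $X$ as a subspace of $X'$.

\begin{lm}[Punctures]
\label{PUNCTURE}
Let $m\geq1$, let $Q\subset BX'$ consist of one point from each new
open cell, and put $V=\Omega^n(BX'\setminus Q)$. Then the inclusions
\[
\Omega^nBX\subset V\qquad\text{and}\qquad X\subset\eta^{-1}(V)
\]
are weak equivalences.
\end{lm}

\begin{proof}
In each new cell $I^n\times I^m$, translate the coordinates so that
the puncture is the origin. The following notation refers to these
coordinates, and so depends on $j$. For $y\in I^m$ let $|y|$ be the
least $\rho\geq0$ with $y\in\rho I^m$. For $0<\rho\leq1$ let
$z_\rho\in\Omega^nS^n$ be the magnification
\[
z_\rho(s)=
\begin{cases}
s/\rho&\text{if }s\in\rho I^n,\\
\ast&\text{otherwise.}
\end{cases}
\]
It is a unary operation, it depends continuously on $\rho$, and
$z_1=\id$. For $0<t\leq1$ define an endomorphism $H_t$ of $X'$ by
\[
H_t|_X=\id,\qquad
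H_t\bigl(e(j,y)\bigr)=z_\rho\bigl(e(j,y/\rho)\bigr),
\qquad\text{where }\rho=\max(t,|y|).
\]
The two formulas agree for $y\in\partial I^m$, where $\rho=1$, and
$H_1=\id$. The family is continuous in $t$, since the same formulas
define a homomorphism from $X'$ to the algebra of all maps
$(0,1]\to X'$.

Put $h_t=BH_t$, so that $\eta(H_tx)=h_t\circ\eta(x)$. The map $h_t$ is
the identity on $BX$, and \eqref{CHI} gives
\[
h_t\,\chi(j,s,y)=\chi\bigl(j,z_\rho(s),y/\rho\bigr).
\]
Thus $h_t$ is continuous in $t$ and maps $BX'\setminus Q$ into itself.
Let $C_t\subset BX'$ be the union of the small cubes
$t(I^n\times I^m)$, one in each new cell. Then $h_t$ maps the
complement of $C_t$ into $BX$. Indeed, if $|y|\geq t$ then
$y/\rho\in\partial I^m$, and if $|y|<t$ and $s\notin tI^n$ then
$z_\rho(s)=\ast$.

For $t<1$ the sets $C_t$ are closed, and they shrink to $Q$ as
$t\to0$. So a compact family of loops in $V$ avoids $C_t$ for some
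$t>0$. Running the parameter from $1$ down to such a value, $h_t$
deforms any map $(I^d,\partial I^d)\to(V,\Omega^nBX)$ into
$\Omega^nBX$, within $V$ and relative to $\partial I^d$. In the same
way $H_t$ deforms any map $(I^d,\partial I^d)\to(\eta^{-1}(V),X)$ into
$\eta^{-1}(\Omega^nBX)$, which is $X$ by Lemma~\ref{WORDS}.
\end{proof}

Put $N=n+m$. Let $c\colon BX'\to I^N/\partial I^N$ be the map that
collapses $BX$ and sends $\chi(j,s,y)$ to $(s,y)$. Let
$U\subset\Omega^nBX'$ be the open set of loops $\omega$ for which
$c\circ\omega$ is not surjective.

\begin{lm}[General position]
\label{GENERAL}
If $m\geq1$, the inclusion $U\subset\Omega^nBX'$ is a weak
equivalence.
\end{lm}

\begin{proof}
Identify $\Io^N$ with $\R^N$, so that the new open cells form
$J\times\R^N$. Let $f\colon I^d\times S^n\to BX'$ be a family of loops
with $f(v,-)\in U$ for $v\in\partial I^d$. For such $v$ the loop
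$cf(v,-)$ misses a closed ball in $\R^N$, and nearby loops miss the
same ball. By compactness there is an $\varepsilon>0$ such that each
$cf(v,-)$ with $v\in\partial I^d$ misses some ball of radius
$\varepsilon$.

On the open set $O=f^{-1}(J\times\R^N)\subset I^d\times\Io^n$ write
$f=(j,u)$. The subset $K\subset O$ where $\|u\|\leq3\varepsilon$ is
compact. Choose a polynomial map $g\colon\R^d\times\R^n\to\R^N$ with
$\|g-u\|<\varepsilon$ on $K$. Choose also a continuous
$\lambda\colon\R^N\to[0,1]$ with $\lambda(p)=1$ for
$\|p\|\leq2\varepsilon$ and $\lambda(p)=0$ for
$\|p\|\geq3\varepsilon$. Replacing $u$ by
\[
u_t=u+t\,\lambda(u)\,(g-u),\qquad 0\leq t\leq1,
\]
defines a homotopy $f_t$ of $f$ that is stationary outside $K$.

We have $\|u_t-u\|<\varepsilon$. So for $v\in\partial I^d$ the loop
$cf_t(v,-)$ still misses the center of its ball, and $f_t$ is a
homotopy of maps of pairs. Moreover, wherever $\|u_1\|<\varepsilon$ we
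have $\|u\|<2\varepsilon$, and therefore $u_1=g$. So for every
$v\in I^d$ the loop $cf_1(v,-)$ meets the open $\varepsilon$-ball
about the origin only within $g(\{v\}\times\R^n)$. This set has
measure zero because $n<N$. Hence $f_1(v,-)\in U$.
\end{proof}

\section{Model structures and the Quillen equivalence}

We use the same model structures as \cite{BCV}. In $\Alg$, a
homomorphism is a weak equivalence or a fibration if its underlying
map is a weak equivalence or a Serre fibration, respectively
\cite{SV}. In the right Bousfield localization $R_{S^n}\Spaces$, the
fibrations are the Serre fibrations, and the weak equivalences are the
maps $f$ for which $\Omega^nf$ is a weak equivalence of spaces
\cite[5.1.1]{Hirschhorn}. The functor
$\Omega^n\colon R_{S^n}\Spaces\to\Alg$ preserves both classes of maps,
so $(B,\Omega^n)$ is a Quillen pair.

We need the following standard fact, due to McCord
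\cite[Theorem~6]{McCord}. See also \cite[Corollary~1.4]{May90} and
\cite[\S2]{DI}.

\begin{lm}
\label{LOCAL}
Let $f\colon Y\to Z$ be a map of spaces and let $\{Z_p\}$ be an open
cover of $Z$. Suppose that $f^{-1}(V)\to V$ is a weak equivalence for
every finite intersection $V=Z_{p_0}\cap\dots\cap Z_{p_k}$, $k\geq0$.
Then $f$ is a weak equivalence.
\end{lm}

Here is the full form of Theorem~\ref{MAIN}, which is
\cite[Theorem~4.8]{BCV}.

\begin{thm}
\label{MAIN2}
Let $n\geq0$. The unit $\eta_X\colon X\to\Omega^nBX$ is a weak
equivalence for every cofibrant algebra $X$, and
\[
B\colon\Alg\rightleftarrows R_{S^n}\Spaces\,\colon\Omega^n
\]
is a Quillen equivalence.
\end{thm}

\begin{crl}[{\cite[Corollary~4.9]{BCV}}]
\label{APX}
The canonical map of monads $F\to\Omega^n\Sigma^n$ is a weak
equivalence on every pointed CW complex.
\end{crl}

The two consequences are short, so we give them first.

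\begin{proof}[Proof of Theorem~\ref{MAIN}]
Every space $\Omega^nY$ is an algebra. Conversely, a cofibrant
replacement $X_c$ of an algebra $X$ gives weak equivalences
$X\leftarrow X_c\to\Omega^nBX_c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{APX}]
The functors $BF$ and $\Sigma^n$ have the same right adjoint, so they
agree, and the map in question is $\eta_{FA}$. If $A$ is a CW complex,
then $FA$ is cofibrant by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN2}]
The adjoint of a map $f\colon BX\to Y$ is $\Omega^nf\circ\eta_X$. If
$\eta_X$ is a weak equivalence, then this adjoint is a weak
equivalence exactly when $f$ is one in $R_{S^n}\Spaces$. So the second
assertion follows from the first, which we prove in three steps.

\smallskip
\noindent
1) \emph{Algebras built from a point by finitely many layers.} We use
induction on the sum of the dimensions of the layers. If the sum is
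zero, the layers merge into one and Lemma~\ref{BASE} applies. Suppose
the sum is positive. Layers of dimension zero have empty attaching
maps, so we may attach them first. Our algebra $X'$ is then obtained
from an algebra $X$ by a last layer of dimension $m\geq1$, and we use
the notation of Section~3.

Choose a dense set $\Lambda\subset\Io^n\times\Io^m$ whose points have
pairwise different last coordinates, by picking one point at a time
from the members of a countable base. For $p\in\Lambda$ put
\[
U_p=\Omega^n\bigl(BX'\setminus c^{-1}(p)\bigr).
\]
These sets are open. They cover $U$, because $\Lambda$ is dense and a
loop in $I^N/\partial I^N$ has closed image.

Every $x\in X'$ is the value of a word, by Lemma~\ref{WORDS}. By
\eqref{CHI} and \eqref{WORD}, the loop $c\circ\eta(x)$ meets the open
cube only in finitely many slices $\Io^n\times\{y\}$. Each slice
contains at most one point of the infinite set $\Lambda$, so $\eta$
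maps $X'$ into $U$. By Lemma~\ref{GENERAL} it suffices to show that
$\eta\colon X'\to U$ is a weak equivalence. By Lemma~\ref{LOCAL} it
suffices to show this over $U_\Gamma=\bigcap_{p\in\Gamma}U_p$, for
each finite nonempty $\Gamma\subset\Lambda$.

Say $\Gamma$ has $k+1$ points. Choose heights $b_1<\dots<b_k$ that
separate their last coordinates. The walls $I^{m-1}\times\{b_l\}$ cut
$I^m$ into $k+1$ slabs. To extend a map from $\partial I^m$ over $I^m$
is to extend it first over the walls and then over the slabs. So the
last layer can be attached in two stages,
\[
X\subset X_\Gamma\subset X'.
\]
The first stage attaches the walls of all the cubes $\{j\}\times I^m$,
and is a layer of dimension $m-1$. The second attaches the slabs, and
is a layer of dimension $m$. By \eqref{CHI}, each open cell of $BX'$
coming from a slab contains exactly one point of $c^{-1}(\Gamma)$.
Lemma~\ref{PUNCTURE}, applied to the second stage, shows that the
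horizontal maps in the square
\[
\begin{CD}
X_\Gamma @>>> \eta^{-1}(U_\Gamma)\\
@V{\eta}VV @VV{\eta}V\\
\Omega^nBX_\Gamma @>>> U_\Gamma
\end{CD}
\]
are weak equivalences. The sum of the dimensions of the layers is
smaller by one for $X_\Gamma$ than for $X'$, so the left map is a weak
equivalence by induction. Hence so is the right map.

\smallskip
\noindent
2) \emph{Algebras built by a sequence of layers.} Let
$\ast=X_0\subset X_1\subset\cdots$, where each $X_r$ is obtained from
$X_{r-1}$ by attaching a layer. Finite products commute with
sequential colimits, so the colimit $X_\infty$ of these spaces is also
their colimit as algebras. Thus $BX_\infty=\colim BX_r$ is a cell
complex, and every compact family of loops in it lies in some $BX_r$.
Repeated use of Lemma~\ref{WORDS} shows that $X_r$ is the subspace
$\eta^{-1}(\Omega^nBX_r)$ of $X_\infty$. It follows that a map from a
compact space to either $X_\infty$ or $\Omega^nBX_\infty$ factors
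through a finite stage. By Step~1, $\eta_{X_\infty}$ is a weak
equivalence.

\smallskip
\noindent
3) \emph{Cofibrant algebras.} Let $Z$ be cofibrant. Fix a sequence
$m_1,m_2,\dots$ in which every nonnegative integer occurs infinitely
often. Starting from $X_0=\ast$, construct $X_r\to Z$ by attaching to
$X_{r-1}$ a layer of dimension $m_r$, with one cube for each
commutative square of spaces
\[
\begin{CD}
\partial I^{m_r} @>>> X_{r-1}\\
@VVV @VVV\\
I^{m_r} @>>> Z.
\end{CD}
\]
By Step~2, every map $\partial I^m\to X_\infty$ factors through
$X_{r-1}$ for some $r$ with $m_r=m$. So $X_\infty\to Z$ has the right
lifting property for all the inclusions $\partial I^m\subset I^m$,
that is, it is an acyclic fibration. Since $Z$ is cofibrant, this
homomorphism has a section in $\Alg$. Therefore $\eta_Z$ is a retract
of the weak equivalence $\eta_{X_\infty}$, and is itself a weak
equivalence.
\end{proof}

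\end{document}
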